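\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Pinball with infinitely many obstacles.]{Ornstein-Uhlenbeck pinball with infinitely many obstacles: dimension free Poincar\'e and Cheeger inequalities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Poincar\'e and Cheeger constants of the measure $e^{-\lambda|x|^2}dx$ restricted to the complement $D$ of a finite or infinite family of balls in $\R^d$. The balls may touch, overlap and have arbitrary radii. If, after a dilation by $1+\delta$, they cover no point more than $k\le d-1$ times, then $c/\lambda\le C_P\le C\,(1/\lambda+\dist(0,D)^2/d)$, where $c$ and $C$ depend on $k$ and $\delta$ only. The Poincar\'e inequality can fail for $k=d$. In particular, $C_P\le C(1/\lambda+r^2/d)$ with a universal $C$ for every packing of balls of radius $r$ in dimension $d\geq 3$, with no separation assumption.
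\end{abstract}
\maketitle

\section{Introduction.}

Let $d\ge2$ and $\lambda>0$, and let $B_i=B(x_i,r_i)$, $1\le i\le N\le+\infty$, be open balls of $\R^d$. We always assume that a bounded set meets only finitely many of them, and that
\[
D=\R^d\setminus\bigcup_i\bar B_i
\]
is not empty. The Ornstein-Uhlenbeck pinball of Boissard, Cattiaux, Guillin and Miclo \cite{BCGM13} is a Brownian particle which is attracted by the origin and bounces on these balls:
\[
dX_t=dW_t-\lambda X_t\,dt+\sum_i(X_t-x_i)\,dL^i_t ,
\]
where $L^i$ increases only when $X$ lies on $\partial B_i$. Its equilibrium $\mu_\lambda$ is the normalized restriction to $D$ of $\gamma_\lambda(dx)=e^{-\lambda|x|^2}dx$. Since $\partial D$ may have corners and cusps, we define the dynamics as the semigroup $P_t$ of the Dirichlet form $\frac12\int_D|\nabla f|^2d\mu_\lambda$ on $H^1(D,\mu_\lambda)$. Then $\Var_{\mu_\lambda}(P_tf)\le e^{-t/C_P}\Var_{\mu_\lambda}(f)$, where $C_P=C_P(\lambda,D)$ is the best constant in
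\[
\Var_{\mu_\lambda}(f)\le C_P\int_D|\nabla f|^2\,d\mu_\lambda .
\]

The goal set in \cite{BCGM13} is to estimate $C_P$, and above all to do so for infinitely many obstacles. That paper deals with $N=1$. It shows, by Bobkov's method \cite{Bob} (see also \cite{BJM}), that $C_P$ is of order
\begin{equation}\label{order}
\frac1\lambda+\frac{r^2}d
\end{equation}
for a ball of radius $r$ centered at the origin. It conjectures that \eqref{order} is an upper bound for any position of the ball, up to a universal factor, and it asks for a dimension free lower bound. It also shows that the shape is crucial: a large cube makes $C_P$ exponentially large in $\lambda r^2$, and a small non convex obstacle makes it blow up when sent to infinity.

The expanded version \cite{BCGM18} goes on to infinite families of disjoint obstacles. To the best of our knowledge, its results for such families concern uniformly separated balls with bounded radii. We know of no result that covers touching or overlapping balls, or that gives the bound \eqref{order} for infinitely many balls of any size. For soft obstacles, Becker and Menegaki \cite{BM} recently obtained a Poincar\'e inequality which is uniform in the number and positions of Coulomb poles, when the total charge is small. Isoperimetry for another non convex class, the star-shaped bodies, is studied in \cite{CDV}. The extension operators used for perforated domains in homogenization \cite{ACDP} require a uniformly Lipschitz boundary. They do not account for a weight which, like $\gamma_\lambda$, varies by an unbounded factor across distant obstacles.

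\medskip
We fix some notation. Let $\Omega$ be open, let $\nu$ have a positive continuous density with $\nu(\Omega)<\infty$, and let $p\in\{1,2\}$. We write $K_p(\Omega,\nu)$ for the best constant in
\[
\inf_{c\in\R}\|f-c\|_{L^p(\Omega,\nu)}\le K_p(\Omega,\nu)\,\|\nabla f\|_{L^p(\Omega,\nu)},\qquad f\in C^1(\Omega)\text{ bounded}.
\]
By truncation and mollification, the inequality extends to all $f\in W^{1,p}_{\rm loc}(\Omega)$, whatever the boundary of $\Omega$. Thus $C_P=K_2(D,\gamma_\lambda)^2$, and $C_C=K_1(D,\gamma_\lambda)$ is the Cheeger constant. We use freely Cheeger's inequality $K_2\le2K_1$, and the classical values $K_2(\R^d,\gamma_\lambda)^2=1/(2\lambda)$ and $K_1(\R^d,\gamma_\lambda)^2=\pi/(4\lambda)$; see \cite{BGL}.

For an integer $k\ge1$ and $0<\delta\le1$, our only geometric hypothesis is
\[
\bH(k,\delta):\quad\text{no point lies in more than $k$ of the balls }B_i^\delta=B(x_i,(1+\delta)r_i).
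\]
In the language of \cite{MTTV}, the dilated balls form a $k$-ply system. The hypothesis is scale invariant, and $C_P(\lambda,D)=\lambda^{-1}C_P(1,\sqrt\lambda\,D)$, with the same rule for $C_C^2$. So one may always take $\lambda=1$.

\begin{theorem}\label{main}
Assume $\bH(k,\delta)$ with $k\le d-1$. There are positive constants $c(k,\delta)$ and $C(k,\delta)$, depending on $k$ and $\delta$ only, such that for all $\lambda>0$,
\[
\frac{c(k,\delta)}\lambda\le C_P\le4\,C_C^2\le C(k,\delta)\left(\frac1\lambda+\frac{\dist(0,D)^2}{d}\right).
\]
The upper bound also holds with $\sup_ir_i$ in place of $\dist(0,D)$.
\end{theorem}

The upper bound is attained, up to the constant, by a centered ball. A single ball satisfies $\bH(1,1)$, so the conjecture of \cite{BCGM13} is the case $N=1$. The point of the theorem is that the same bound holds for any number of obstacles, and that the admissible amount of overlap is found exactly. Here is what we obtain in concrete terms.

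\medskip
\noindent{\bf Uniform bounds:}
\begin{description}
\item[Fact 1] For $d\ge3$, every packing of balls of radius $r$ satisfies the bound \eqref{order} with a universal constant, even if the balls touch.
\item[Fact 2] Under the hypothesis of Theorem \ref{main}, if the origin is not covered, then $C_P$ is of order $1/\lambda$, however large the obstacles are.
\item[Fact 3] As $d\to\infty$ with $\lambda r^2=o(d)$, one has $C_P\le(1+o(1))/(2\lambda)$ for all packings of balls of radius $r$.
\item[Fact 4] A moving ball of radius $r'$ has a spectral gap in every such packing if $r+r'<r\sqrt{2(d-1)/d}$, and this threshold is exact.
\item[Fact 5] For bounded radii, the Gaussian measure can be replaced by any $e^{-V}dx$ with bounded $\nabla^2V$ which satisfies a Poincar\'e inequality.
\end{description}

\noindent{\bf Obstructions:}
\begin{description}
\item[Fact 6] Under $\bH(d,1)$ one can have $C_P=+\infty$, with $D$ connected.
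\item[Fact 7] Disjointness alone is not enough in the plane, nor for radii which are not comparable.
\item[Fact 8] Infinitely many well separated equal balls always destroy the logarithmic Sobolev inequality.
\end{description}

\medskip
The paper is organized as follows. In section \ref{secfew} we show that a region bounded by spheres whose centers span a subspace of codimension at least two has the isoperimetry of a convex set. We lift the region to a paraboloid, a classical device in the study of unions of balls \cite{Aur,Ede}, and then apply the localization lemma of \cite{LS,KLS}. Section \ref{secaway} treats the part of such a region which is far from the origin. Section \ref{secglue} passes from few obstacles to infinitely many. It uses an exact inclusion-exclusion decomposition of $f$ along the nerve of the dilated balls, whose algebra is modelled on the \v Cech-de Rham complex \cite{BT}. The lower bound is proved in section \ref{seclower}, by applying the same decomposition to an inverted Gaussian weight. Section \ref{secpack} is about packings, and section \ref{seckill} contains the counterexamples.

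Until section \ref{seckill}, the letters $c$ and $C$ without arguments denote universal positive constants, unless $c$ is the constant subtracted from a function.

\section{Regions bounded by few spheres.}\label{secfew}

We shall often use the following form of Hardy's inequality, and its mirror image. Let $w\ge0$ be a weight on an interval with left endpoint $a$. By Fubini's theorem,
\begin{equation}\label{hardy}
\int_{\ell'>\ell}w(\ell')\,d\ell'\le L\,w(\ell)\ \text{ for all }\ell
\quad\Longrightarrow\quad
\int|h-h(a)|\,w\le L\int|h'|\,w .
\end{equation}

\subsection{Lifting to a paraboloid.}
Let $E$ be an affine subspace of codimension $m\ge1$, and choose coordinates with origin in $E$. An \emph{$E$-region} is a non empty finite intersection of sets
\[
\{\alpha|x|^2+\langle b,x\rangle<\kappa\},\qquad\alpha,\kappa\in\R,\ b\in E .
\]
This notion does not depend on the origin chosen in $E$. Open balls centered in $E$ and complements of closed balls centered in $E$ are examples. An $E$-region is an $E'$-region for every $E'\supset E$.

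Write $x=u+\rho\theta$ with $u\in E$, $\rho\geq0$ and $\theta$ in the unit sphere $S^{m-1}$ of $E^\perp$. Set
\[
t=|x|^2,\qquad q=t-|u|^2=\rho^2 .
\]
The function $q$ is concave in $(u,t)$, and $(u,\rho)\mapsto(u,t)$ maps $\{\rho>0\}$ diffeomorphically onto the convex set $\{q>0\}$. The inequalities defining an $E$-region $\Omega$ are affine in $(u,t)$. Hence $\Omega\setminus E$ corresponds to $\hat\Omega\times S^{m-1}$, where $\hat\Omega\subset\{q>0\}$ is an open \emph{convex} subset of $\R^{d-m+1}$. Moreover
\[
dx=\tfrac12\,q^{(m-2)/2}\,du\,dt\,d\theta .
\]
Segments of $\hat\Omega$ correspond to circular arcs in $\Omega$, which we now describe.

\begin{lemma}\label{arcs}
Let $\tau\mapsto(u_0+\tau v,\,t_0+\tau s)$ be a non constant affine path in $\{q>0\}$. Let $z(\tau)=(u(\tau),\rho(\tau))$ and let $\ell(\tau)$ be the Euclidean arc length of $z$. Then $\omega=(|v|^2q+\dot q^2/4)^{1/2}$ is a positive constant and $d\ell=\omega\,q^{-1/2}d\tau$. For $\tau<\tau'$,
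\begin{gather}
\ell(\tau')-\ell(\tau)\le\frac\pi2\,|z(\tau')-z(\tau)|\le\pi\sqrt{\omega(\tau'-\tau)},\label{chord}\\
q\Big(\frac{\tau+\tau'}2\Big)\ge\rho(\tau)\rho(\tau')+\frac14|z(\tau')-z(\tau)|^2.\label{mid}
\end{gather}
\end{lemma}

\begin{proof}
Since $\ddot q=-2|v|^2$, the derivative of $\omega^2$ vanishes, and $|\dot z|^2=|v|^2+\dot q^2/(4q)=\omega^2/q$. If $v=0$, then $z$ runs along a segment. Otherwise $y=-\dot q/(2|v|)$ is a unit speed coordinate on the line described by $u$, and $y^2+\rho^2=\omega^2/|v|^2$. So $z$ runs along a half circle. This gives the first inequality in \eqref{chord}.

Next, $|\dot q|\le2\omega$. Therefore
\[
|v|^2(\tau'-\tau)=\tfrac12(\dot q(\tau)-\dot q(\tau'))\le2\omega,\qquad
(\rho(\tau')-\rho(\tau))^2\le|q(\tau')-q(\tau)|\le2\omega(\tau'-\tau),
\]
which gives the second one. Finally, the left hand side of \eqref{mid} equals $\frac12(\rho(\tau)^2+\rho(\tau')^2)+\frac14|u(\tau')-u(\tau)|^2$.
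\end{proof}

\subsection{A bound in terms of the diameter.}
We need the localization lemma in the following form.

\begin{theorem}[{\cite[Corollary 2.4]{KLS}}]\label{loc}
Let $T\subset\R^n$ be a bounded open convex set. Let $F,G$ be continuous on $\bar T$, with $\int_TF=0$ and $\int_TG>0$. Then there are an affine map $\xi:[0,1]\to\bar T$ and an affine function $\varphi\geq0$ on $[0,1]$ such that
\[
\int_0^1F(\xi(\tau))\,\varphi(\tau)^{n-1}d\tau=0,\qquad\int_0^1G(\xi(\tau))\,\varphi(\tau)^{n-1}d\tau>0 .
\]
\end{theorem}

\begin{proposition}\label{local}
Let $A$ be an affine subspace of codimension $m+1\ge2$, and let $\Omega_0$ be an $A$-region. Let $Q(x)=\alpha|x|^2+\langle b,x\rangle$, with arbitrary $\alpha\in\R$ and $b\in\R^d$, and let $\kappa\le+\infty$. If $\Omega=\Omega_0\cap\{Q<\kappa\}$ is non empty and has diameter at most $\Delta<\infty$, then
\[
K_p(\Omega,e^{-Q}dx)\le C_0\,\frac\Delta{\sqrt m},\qquad p=1,2,
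\]
where $C_0$ is universal.
\end{proposition}

\begin{proof}
It is enough to treat $p=1$. Move the origin into $A$; this changes $b$ and adds a constant to $Q$. Choose a subspace $E$ of codimension $m$ containing $A$ and $b$. Then $\Omega$ is an $E$-region and $Q$ is affine in $(u,t)$. Since $\Omega$ is symmetric with respect to $E$, we have $\rho\le\Delta/2$ on $\Omega$.

\smallskip
\emph{Step 1: functions of $(u,\rho)$.} Let $f$ be a bounded $C^1$ function on $\Omega$ which does not depend on $\theta$. View $f$ and its Euclidean gradient norm $|\nabla f|$ as functions on $\hat\Omega$, and put $\varpi=q^{(m-2)/2}e^{-Q}$. Let $T$ be an open convex set with compact closure in $\hat\Omega$, and let $c_T$ be the $\varpi$-mean of $f$ on $T$. We claim that
\begin{equation}\label{claim}
\int_T|f-c_T|\,\varpi\le\frac{8\Delta}{\sqrt m}\int_T|\nabla f|\,\varpi .
\end{equation}
Suppose not. Apply Theorem \ref{loc} to $F=(f-c_T)\varpi$ and $G=(|f-c_T|-8\Delta m^{-1/2}|\nabla f|)\varpi$. We get a segment with a weight $\varphi^{d-m}\varpi\,d\tau$, for which $f$ has mean $c_T$ and \eqref{claim} fails. The segment is not a point, since $F=0$ implies $G\le0$. By Lemma \ref{arcs}, the density of this weight with respect to $d\ell$ is
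\[
w=H\,q^{(m-1)/2},\qquad H=\omega^{-1}\varphi^{d-m}e^{-Q}.
\]
Both $H$ and $w$ are log-concave functions of $\tau$.

Let $\tau_*$ be a maximum point of $w$. Take $\tau_*\le\tau<\tau'$, and put $\tau''=(\tau+\tau')/2$ and $\eta=|z(\tau')-z(\tau)|\le\Delta$. The log-concavity of $H$, the inequality \eqref{mid} and the bound $4q\le\Delta^2$ give
\[
w(\tau)w(\tau')\le w(\tau'')^2\left(\frac{\rho(\tau)\rho(\tau')}{q(\tau'')}\right)^{m-1}\le w(\tau)^2\left(1-\frac{\eta^2}{\Delta^2}\right)^{m-1}.
\]
Together with \eqref{chord}, this yields
\[
w(\tau')\le w(\tau)\,e^{1-m\eta^2/\Delta^2}\le w(\tau)\exp\left(1-\frac{4m\,(\ell(\tau')-\ell(\tau))^2}{\pi^2\Delta^2}\right).
\]
So \eqref{hardy} applies to the right of $\tau_*$, with $L=\frac{e\pi^{3/2}}4\Delta/\sqrt m\le4\Delta/\sqrt m$. The same holds to the left. Since $|df/d\ell|\le|\nabla f|$,
\[
\int|f-c_T|\,w\,d\ell\le2\int|f-f(\tau_*)|\,w\,d\ell\le\frac{8\Delta}{\sqrt m}\int|\nabla f|\,w\,d\ell .
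\]
This contradiction proves \eqref{claim}. Letting $T$ increase to $\hat\Omega$ gives the desired inequality for $f$.

\smallskip
\emph{Step 2: general functions.} Let $\bar f$ be the average of $f$ over $\theta$. All norms below are in $L^1(\Omega,e^{-Q}dx)$. Step 1 applies to $\bar f$, and $\|\nabla\bar f\|\le\|\nabla f\|$. It remains to show that
\begin{equation}\label{angular}
\|f-\bar f\|\le C\,\Delta\,m^{-1/2}\,\|\nabla f\|.
\end{equation}

If $m\ge2$, then $\Omega\setminus E$ is a union of spheres $u+\rho S^{m-1}$, on each of which $Q$ is constant. By L\'evy's isoperimetric inequality, the uniform measure on such a sphere satisfies the $L^1$ Poincar\'e inequality with constant $C\rho/\sqrt m$. As $\rho\le\Delta/2$, \eqref{angular} follows.

If $m=1$, choose an orthonormal basis $(e,e')$ of $A^\perp$ with $E=A\oplus\R e$ and $\langle b,e\rangle\le0$. Consider the circles
\[
\phi\mapsto a+\sigma(\cos\phi\;e+\sin\phi\;e'),\qquad a\in A,\ \sigma>0,\ |\phi|\le\pi .
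\]
Each of them is contained in $\Omega_0$ or disjoint from it. On each of them $Q$ is a non decreasing function of $|\phi|$, and $f-\bar f$ is odd in $\phi$. So the part of the half circle $\{0\le\phi\le\pi\}$ lying in $\Omega$ is either empty or an arc starting at $\phi=0$. This arc has length at most $\pi\Delta/2$, the weight $e^{-Q}$ is non increasing along it, and $f-\bar f$ vanishes at its starting point. Apply \eqref{hardy} with $L=\pi\Delta/2$, do the same for $\phi\le0$, and integrate over $a$ and $\sigma$. We get $\|f-\bar f\|\le\pi\Delta\|\nabla f\|$.
\end{proof}

\begin{remark}
The bound does not depend on $Q$, nor on the angles at which the spheres meet. This is what allows us to handle distant obstacles, where the drift is arbitrarily strong, as well as the cusps between touching balls.
\end{remark}

\section{Localizing away from the origin.}\label{secaway}

In this section $\lambda=1$ and $\gamma=\gamma_1$. The next lemma says that, far from the origin, a few balls cannot hold the particle back, whatever their size.

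\begin{lemma}\label{tail}
Let $E$ be a linear subspace of codimension $m\ge1$, let $\Omega$ be an $E$-region, and let $R\ge2\dist(0,\Omega)+2\sqrt d$. If $h\in C^1(\Omega)$ vanishes on $\Omega\cap B(0,R)$, then
\[
\int_\Omega|h|\,d\gamma\le5\int_\Omega|\nabla h|\,d\gamma .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in S^{m-1}$ and view $h$ as a function on $\hat\Omega$. Choose $(u_0,t_0)\in\hat\Omega$ with $t_0\le R^2/4$, and use polar coordinates centered at this point. By convexity, each ray $(u_0+\tau v,t_0+\tau s)$, $\tau\ge0$, meets $\hat\Omega$ in an interval starting at $\tau=0$. It is enough to prove the inequality on each such interval, for the measure $\tau^{d-m}q^{(m-2)/2}e^{-t}d\tau$.

If $t\le R^2$ on the whole interval, then $h$ vanishes there. Otherwise, normalize the ray so that $t(1)=R^2$. Then $h=0$ for $\tau\le1$, and
\[
s=R^2-t_0\ge\tfrac34R^2\ge3d,\qquad|v|=|u(1)-u_0|\le\tfrac32R .
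\]
We compute $\omega$ at $\tau=0$, where $\dot q=s-2\langle u_0,v\rangle$ and $q+|u_0|^2=t_0$. By the triangle inequality in $\R^2$,
\[
2\omega=\big(4q(0)|v|^2+(s-2\langle u_0,v\rangle)^2\big)^{1/2}\le s+2\sqrt{t_0}\,|v|\le s+\tfrac32R^2\le3s .
\]
Hence \eqref{chord} gives $(\ell(\tau')-\ell(\tau))^2\le15\,(t(\tau')-t(\tau))$ for $\tau<\tau'$.

The density of our measure with respect to $d\ell$ is proportional to $w=\tau^{d-m}q^{(m-1)/2}e^{-t}$, and
\[
w\,e^{t/2}=e^{-t_0/2}\,(q/\tau)^{(m-1)/2}\;\tau^{d-(m+1)/2}\,e^{-s\tau/2}.
\]
The ratio $q/\tau$ is non increasing, because $q$ is concave and $q(0)>0$. Since $s/2\ge d$, it follows that $we^{t/2}$ is non increasing for $\tau\ge1$. Thus, for $1\le\tau<\tau'$,
\[
w(\tau')\le w(\tau)\,e^{-(\ell(\tau')-\ell(\tau))^2/30}.
\]
We conclude by \eqref{hardy}, with $L=\frac12\sqrt{30\pi}\le5$.
\end{proof}

\begin{proposition}\label{unbounded}
Let $A$ be an affine subspace of codimension $m+1\ge2$. Every $A$-region $\Omega$ satisfies
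\[
K_1(\Omega,\gamma)\le C\,\frac{\dist(0,\Omega)+\sqrt d}{\sqrt m}.
\]
\end{proposition}

\begin{proof}
Let $R=2\dist(0,\Omega)+2\sqrt d$ and $\Omega'=\Omega\cap B(0,2R)$. Take a smooth function $0\le\zeta\le1$, equal to $0$ on $B(0,R)$ and to $1$ outside $B(0,2R)$, with $|\nabla\zeta|\le1$. The linear span of $A$ is a proper subspace, so Lemma \ref{tail} applies to $\zeta(f-c)$ for any constant $c$. Therefore
\[
\int_\Omega|f-c|\,d\gamma\le\int_{\Omega'}|f-c|\,d\gamma+\int_\Omega\zeta|f-c|\,d\gamma\le6\int_{\Omega'}|f-c|\,d\gamma+5\int_\Omega|\nabla f|\,d\gamma .
\]
Proposition \ref{local} applies to $\Omega'$ with $Q=|x|^2$. It gives $K_1(\Omega,\gamma)\le24\,C_0R/\sqrt m+5$, and $R/\sqrt m\geq2$.
\end{proof}

\section{From few obstacles to infinitely many.}\label{secglue}

We now assume $\bH(k,\delta)$ with $k\le d-1$. A bounded set then meets only finitely many $B_i^\delta$. For the radii $r_i\le1$ this follows from our standing assumption, and for the others from a volume count.

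It costs nothing to work with a measure $\nu=e^{-V}dx$, not necessarily finite, where $V$ is continuous and satisfies the following condition for some $M\ge0$:
\begin{equation}\label{osc}
\text{for each $i$ there are $\alpha_i,b_i$ with}\quad\operatorname*{osc}_{x\in B_i^\delta}\big(V(x)-\alpha_i|x|^2-\langle b_i,x\rangle\big)\le M .
\end{equation}
Gaussian and inverted Gaussian weights satisfy \eqref{osc} with $M=0$. Norms in this section are taken with respect to $\nu$. We set
\begin{equation}\label{epsdef}
\eps=\frac{8\,C_0\,e^M}{\delta\sqrt{d-k}},\qquad\Gamma=\sum_{n=0}^k(k\eps)^n .
\end{equation}

\subsection{A decomposition along the nerve.}
Choose smooth functions $0\le\chi_i\le1$, compactly supported in $B_i^\delta$, equal to $1$ near $\bar B_i$, with $|\nabla\chi_i|\le2/(\delta r_i)$. For a finite set $I$ of indices, put
\[
\chi_I=\prod_{i\in I}\chi_i,\qquad D_I=\R^d\setminus\bigcup_{i\in I}\bar B_i,\qquad\Omega_I=\bigcap_{i\in I}\big(B_i^\delta\setminus\bar B_i\big),
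\]
with $\chi_\emptyset=1$ and $D_\emptyset=\Omega_\emptyset=\R^d$. The cell $\Omega_I$ takes no account of the obstacles outside $I$, so it need not be contained in $D$. Note that $\chi_I$ and $\nabla\chi_I$ vanish on $D_I\setminus\Omega_I$. A point lies in at most $\binom kl$ cells with $|I|=l$, and $\Omega_I$ is empty if $|I|>k$.

Suppose that $I$ and $\Omega_I$ are not empty. The centers $x_i$, $i\in I$, lie in an affine subspace $A$ of dimension $k-1$. The cell $\Omega_I$ is an $A$-region of diameter at most $4\min_{i\in I}r_i$. By Proposition \ref{local} with $m=d-k$, and by \eqref{osc},
\begin{equation}\label{cell}
K_p(\Omega_I,\nu)\le\tfrac12\,\delta\,\eps\,\min_{i\in I}r_i .
\end{equation}

\begin{lemma}\label{decomp}
Let $p\in\{1,2\}$, and let $f\in C^1(D)$ be bounded, with $\cE=\|\nabla f\|_{L^p(D)}<\infty$. There are functions $g_I\in C^1(D_I)$ with the following properties.
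\begin{enumerate}
\item[(a)] $f=\sum_I\chi_Ig_I$ on $D$.
\item[(b)] If $I$ and $\Omega_I$ are not empty, then
\begin{align*}
\|g_I\|_{L^p(\Omega_I)}&\le K_p(\Omega_I,\nu)\,\|\nabla g_I\|_{L^p(\Omega_I)},\\
\|\nabla(\chi_Ig_I)\|_{L^p(D_I)}&\le(1+k\eps)\,\|\nabla g_I\|_{L^p(\Omega_I)}.
\end{align*}
\item[(c)] For $0\le l\le k$,
\[
a_l:=\Big(\sum_{|I|=l}\|\nabla g_I\|^p_{L^p(\Omega_I)}\Big)^{1/p}\le\binom kl^{1/p}\,\Gamma\,\cE .
\]
\item[(d)] If $f$ vanishes outside a bounded set, so does $g_\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_I$ be constants, to be chosen below, with $c_I=0$ if $I$ or $\Omega_I$ is empty. Define on $D_I$
\[
g_I=\Pi_If-\sum_{J:\,J\cap I=\emptyset}(-1)^{|J|}\chi_J\,c_{I\cup J},\qquad\Pi_I=\prod_{j\notin I}(1-\chi_j).
\]
All sums and products are locally finite. Since $\Pi_I$ vanishes near $\bar B_j$ for each $j\notin I$, the function $\Pi_If$, extended by zero, is $C^1$ on $D_I$.

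\smallskip
\emph{Two identities.} Expanding $\Pi_I$, we have $g_I=\sum_{J\cap I=\emptyset}(-1)^{|J|}\chi_J(f-c_{I\cup J})$ on $D$. Hence
\[
\sum_I\chi_Ig_I=\sum_{I'}\chi_{I'}(f-c_{I'})\sum_{J\subset I'}(-1)^{|J|}=f,
\]
which is (a). Next, we have
\[
\nabla\Pi_I=-\sum_{j\notin I}\Pi_{I\cup\{j\}}\nabla\chi_j,\qquad\nabla\chi_J=\sum_{j\in J}\chi_{J\setminus\{j\}}\nabla\chi_j .
\]
Collecting the coefficient of each $\nabla\chi_j$ gives
\begin{equation}\label{key}
\nabla g_I=\Pi_I\nabla f-\sum_{j\notin I}g_{I\cup\{j\}}\,\nabla\chi_j\qquad\text{on }D_I .
\end{equation}
On $\Omega_I$, the first term vanishes outside $D$, and the term of index $j$ vanishes outside $\Omega_{I\cup\{j\}}$.

\smallskip
\emph{Choice of the constants.} Let $I$ and $\Omega_I$ be non empty. The function $g_I+c_I$ is bounded on $\Omega_I$, and it involves only the constants $c_{I'}$ with $I'\supsetneq I$. So we can choose $c_I$, by decreasing induction on $|I|$ from $k$ down to $1$, to minimize $\|g_I\|_{L^p(\Omega_I)}$. This gives the first inequality in (b). With \eqref{cell}, it yields
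\begin{equation}\label{cross}
\|g_I\nabla\chi_j\|_{L^p(\Omega_I)}\le\eps\,\|\nabla g_I\|_{L^p(\Omega_I)}\qquad\text{for all }j\in I .
\end{equation}
The second inequality in (b) follows by the product rule.

The same induction shows that $c_I=0$ as soon as one of the balls $B_i^\delta$, $i\in I$, misses the support of $f$. Indeed, $g_I=-c_I$ on $\Omega_I$ in that case. So if this support is bounded, only finitely many $c_I$ are non zero, and (d) follows.

\smallskip
\emph{The energy estimate.} We sum \eqref{key} over $|I|=l$, using Minkowski's inequality. The first term contributes at most $\binom kl^{1/p}\cE$. At a point of $\Omega_I$, the sum over $j$ has at most $k-l$ non zero terms. Each set of cardinality $l+1$ can be written as $I\cup\{j\}$ in $l+1$ ways. So H\"older's inequality and \eqref{cross} give
\[
a_l\le\binom kl^{1/p}\cE+(k-l)^{1-1/p}\,(l+1)^{1/p}\,\eps\,a_{l+1},\qquad a_{k+1}=0 .
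\]
Write $a_l=\binom kl^{1/p}\tilde a_l$ for $l\le k$. Since $(l+1)\binom k{l+1}=(k-l)\binom kl$, we obtain $\tilde a_k\le\cE$ and $\tilde a_l\le\cE+(k-l)\,\eps\,\tilde a_{l+1}$. Hence $\tilde a_l\le\Gamma\cE$ for all $l$.
\end{proof}

Here is how the lemma will be used. Suppose that, for some $L$,
\begin{equation}\label{Ldef}
\|\chi_Ig_I\|_{L^p(\Omega_I)}\le L\,\|\nabla g_I\|_{L^p(\Omega_I)}\qquad\text{for all }I\ne\emptyset .
\end{equation}
Then (a), the bound on the overlap of the cells, and (c) give
\begin{equation}\label{rest}
\|f-g_\emptyset\|_{L^p(D)}\le\sum_{l=1}^k\binom kl^{1-1/p}L\,a_l\le2^kL\,\Gamma\,\cE .
\end{equation}
On the other hand, $g_\emptyset$ is defined on all of $\R^d$, and $\|\nabla g_\emptyset\|_{L^p(\R^d)}\le\Gamma\cE$. If $\nu$ is finite, we deduce that
\begin{equation}\label{concl}
\inf_c\|f-c\|_{L^p(D)}\le\Gamma\,\big(K_p(\R^d,\nu)+2^kL\big)\,\cE .
\end{equation}

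\subsection{General potentials and bounded radii.}
By (b) and \eqref{cell}, the inequality \eqref{Ldef} always holds with $L=\delta\eps\sup_ir_i$. This proves the following result.

\begin{theorem}\label{general}
Assume $\bH(k,\delta)$ with $k\le d-1$, and $r_i\le r$ for all $i$. Let $\nu=e^{-V}dx$ be a finite measure satisfying \eqref{osc}. Then, with $\eps$ and $\Gamma$ as in \eqref{epsdef},
\[
K_p(D,\nu)\le\Gamma\,\big(K_p(\R^d,\nu)+2^k\,\delta\,\eps\,r\big),\qquad p=1,2 .
\]
\end{theorem}

If $\|\nabla^2V\|_{\rm op}\le\beta$, Taylor's formula gives \eqref{osc} with $M=4\beta r^2$. This is Fact 5. Now take $\nu=\gamma_\lambda$ and $p=1$, and note that $d/(d-k)\le k+1$. We obtain the last assertion of Theorem \ref{main}.

\subsection{The Gaussian measure and arbitrary radii.}
We prove the upper bound of Theorem \ref{main}. Take $\lambda=1$, $\nu=\gamma$, $M=0$, $p=1$, and
\[
R=2\dist(0,D)+2\sqrt d .
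\]
Let $I$ and $\Omega_I$ be non empty. There are two cases.

If $\Omega_I$ meets $B(0,R)$, then $K_1(\Omega_I,\gamma)\le CR/\sqrt{d-k}$ by Proposition \ref{unbounded}. By (b),
\[
\|\chi_Ig_I\|_{L^1(\Omega_I)}\le\frac{CR}{\sqrt{d-k}}\,\|\nabla g_I\|_{L^1(\Omega_I)} .
\]

If $\Omega_I$ does not meet $B(0,R)$, then $\chi_Ig_I$ vanishes on $D_I\cap B(0,R)$. The set $D_I$ is an $E$-region, where $E$ is the linear span of the $x_i$, $i\in I$, and $\dim E\le k\le d-1$. Moreover $\dist(0,D_I)\le\dist(0,D)$, because $D\subset D_I$. So Lemma \ref{tail} applies in $D_I$, and by (b),
\[
\|\chi_Ig_I\|_{L^1(\Omega_I)}\le5\,(1+k\eps)\,\|\nabla g_I\|_{L^1(\Omega_I)} .
\]

Thus \eqref{Ldef} holds with $L=C(1+k\eps)R/\sqrt{d-k}$. Since $\eps\le8C_0/\delta$ and $d/(d-k)\le k+1$, the inequality \eqref{concl} gives
\[
C_C\le C(k,\delta)\left(1+\frac{\dist(0,D)}{\sqrt d}\right).
\]
The case of a general $\lambda$ follows by scaling. \qed

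\section{A dimension free lower bound.}\label{seclower}

We keep the hypothesis of Theorem \ref{main} and take $\lambda=1$. The lower bound comes from an uncertainty principle: the obstacles cannot squeeze $\mu_1$ into a ball of radius much smaller than $\sqrt d$.

\begin{proposition}\label{uncert}
For every $y\in\R^d$, one has $\int|x-y|\,\mu_1(dx)\ge c(k,\delta)\sqrt d$.
\end{proposition}

\begin{proof}
Let $m=d-k$ and
\[
\nu(dx)=e^{2|x-y|^2}\gamma(dx)=e^{-2|y|^2}\,e^{|x-2y|^2}dx .
\]
This measure satisfies \eqref{osc} with $M=0$. We first show that, if $|I|\le k$ and $h\in C^1(D_I)$ vanishes outside a bounded set, then
\begin{equation}\label{inverted}
\int_{D_I}|h|\,d\nu\le\frac1{\sqrt m}\int_{D_I}|\nabla h|\,d\nu .
\end{equation}
Let $E$ be an affine subspace of dimension $k$ containing $2y$ and the $x_i$, $i\in I$. For fixed $u$ and $\theta$, the set of $\rho>0$ such that $u+\rho\theta\in D_I$ is a half line unbounded to the right. On it, $\nu$ induces the weight $w(\rho)=\rho^{m-1}e^{\rho^2}$.

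We have $\int_0^\rho w\le m^{-1/2}w(\rho)$. For $m\ge2$, this holds because $w'/w=(m-1)/\rho+2\rho\ge\sqrt m$. For $m=1$, it holds because $\sigma^2\le\rho^2-(\rho-\sigma)^2$ when $0\le\sigma\le\rho$. So \eqref{inverted} follows from the mirror image of \eqref{hardy}.

Now let $f$ be smooth and compactly supported in $\R^d$, and apply Lemma \ref{decomp} with $p=1$. By \eqref{inverted} and (b), the inequality \eqref{Ldef} holds with $L=(1+k\eps)/\sqrt m$. By (d), we can also apply \eqref{inverted} to $g_\emptyset$. With \eqref{rest}, this gives
\[
\int_D|f|\,d\nu\le\frac{\Gamma\,(1+2^k(1+k\eps))}{\sqrt m}\int_D|\nabla f|\,d\nu\le\frac{C(k,\delta)}{\sqrt d}\int_D|\nabla f|\,d\nu .
\]
Take $f=\zeta_n(x)\,e^{-2|x-y|^2}$, where the cutoffs $\zeta_n$ increase to $1$ and $\|\nabla\zeta_n\|_\infty\to0$. In the limit,
\[
\gamma(D)\le\frac{4\,C(k,\delta)}{\sqrt d}\int_D|x-y|\,d\gamma .\qedhere
\]
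\end{proof}

Let $y$ be the barycenter of $\mu_1$. Applying the Poincar\'e inequality to each coordinate, we get
\[
d\,C_P\ge\int|x-y|^2\,d\mu_1\ge c(k,\delta)^2\,d .
\]
The proof of Theorem \ref{main} is complete, and Fact 2 is a special case of it.

\section{Back to packings.}\label{secpack}

A packing is a family of pairwise disjoint open balls. The following elementary bounds are of the type used by Blichfeldt and Rankin; see \cite{Ran}.

\begin{lemma}\label{ply}
\begin{enumerate}
\item[(i)] A packing with $r_i\le\Lambda r_j$ for all $i,j$ satisfies $\bH(2,1/(7\Lambda))$.
\item[(ii)] If $|x_i-x_j|\ge2r$ for all $i\ne j$, then no point lies in $d$ of the open balls with centers $x_i$ and radius $r\sqrt{2(d-1)/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\delta=1/(7\Lambda)$ and $\beta=(1+\delta)^2-1$, so that $\beta\Lambda\le15/49<1/3$. Suppose that $x$ lies in $B_1^\delta\cap B_2^\delta\cap B_3^\delta$, and put $v_i=(x_i-x)/r_i$. Then $|v_i|^2<1+\beta$. For $i\neq j$, the inequality $|r_iv_i-r_jv_j|\ge r_i+r_j$ gives $\langle v_i,v_j\rangle<\beta\Lambda-1$. Hence $|v_1+v_2+v_3|^2<9\beta\Lambda-3<0$, which is absurd.

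(ii) For any point $x$ and any $d$ of the centers,
\[
2r^2d(d-1)\le\sum_{i<j}|x_i-x_j|^2\le d\sum_i|x_i-x|^2 .\qedhere
\]
\end{proof}

By part (i), when $d\geq3$, Theorem \ref{main} applies to all packings with comparable radii, with constants depending only on $\Lambda$. For equal radii we get Facts 1 and 3.

\begin{corollary}\label{packing}
There are universal constants $c,C>0$ such that, for all $d\ge3$, all $\lambda>0$ and every packing of balls of radius $r$,
\[
\frac c\lambda\le C_P\le C\left(\frac1\lambda+\frac{r^2}d\right),\qquad
\sqrt{2\lambda\,C_P}\le1+C\,\frac{1+r\sqrt\lambda}{\sqrt d}.
\]
If $0\in\bar D$, then $C_P\le C/\lambda$ for every $r$.
\end{corollary}

\begin{proof}
The hypothesis $\bH(2,1/7)$ holds. Apply Theorem \ref{main}, and Theorem \ref{general} with $p=2$, for which $\eps\le C/\sqrt d$ and $\Gamma\le1+C/\sqrt d$.
\end{proof}

Now let the moving particle be a ball of radius $r'\geq0$, in a packing of balls of radius $r$. Its center sees the obstacles $B(x_i,r+r')$, which may overlap.

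\begin{corollary}\label{size}
Let $r_*=r\sqrt{2(d-1)/d}$. If $r+r'<r_*$, then for every packing
\[
C_P\le C\Big(d,\frac{r'}r\Big)\Big(\frac1\lambda+r^2\Big).
\]
If $r+r'>r_*$, there is a packing for which $D$ is connected and $C_P=+\infty$ for all $\lambda$.
\end{corollary}

\begin{proof}
In the first case, Lemma \ref{ply} (ii) gives $\bH(d-1,\delta)$ with $1+\delta=r_*/(r+r')$. The set $D$ is not empty by Lebesgue's covering theorem, and Theorem \ref{main} applies. In the second case, scale so that $r+r'=1$. The regular simplex with $d$ vertices and edge $2r$ has circumradius $r_*<1$, so Proposition \ref{trap} below provides the packing.
\end{proof}

\section{How to destroy the inequalities.}\label{seckill}

In this section the constants may depend on $d$, $\lambda$ and the local geometry, but not on the distance to the origin. We write $x=(x^1,\bar x)$, and $e_1$ is the first basis vector.

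\subsection{Multiplicity $d$ is too large.}
Let $y_1,\dots,y_d$ be the vertices of a regular simplex in $\{x^1=0\}$, centered at $0$, with circumradius $\sigma\in(0,1)$.

\begin{proposition}\label{trap}
The unit balls centered at $y_j+10ne_1$, for $1\le j\le d$ and $n\ge1$, satisfy $\bH(d,1)$. The set $D$ is connected, and $C_P=+\infty$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
The dilated balls of different clusters are disjoint. Each cluster is star-shaped with respect to its center $10ne_1$. This gives the first two claims.

The point $z=\sqrt{1-\sigma^2}\,e_1$ lies on the $d$ spheres $\partial B(y_j,1)$. The normals $v_j=z-y_j$ form a basis, and $\sum_jv_j=d\,z$. If $z+\xi$ lies outside these $d$ balls, then $\langle\xi,v_j\rangle\ge-|\xi|^2/2$ for all $j$. Hence
\[
\sum_j|\langle\xi,v_j\rangle|\le d\,|z|\,\xi^1+d\,|\xi|^2 .
\]
So there are $c,\eta\in(0,1)$ such that $\xi^1\ge c|\xi|$ whenever, in addition, $|\xi|\le\eta$.

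Let $z_n=z+10ne_1$. Let $f_n$ be the translate to $z_n$ of a fixed smooth function, equal to $1$ on $B(0,\eta/2)$ and supported in $B(0,\eta)$. At the points of $D$ where $\nabla f_n\ne0$, we have $|x|\ge|z_n|+c\eta/2$. On $D\cap B(z_n,c\eta/4)$, which has a positive volume independent of $n$, we have $f_n=1$ and $|x|\le|z_n|+c\eta/4$. Therefore
\[
\int f_n^2\,d\mu_\lambda\ge c'\,e^{\lambda c\eta|z_n|/2}\int|\nabla f_n|^2\,d\mu_\lambda .
\]
The measure of the support of $f_n$ tends to $0$. So $\Var_{\mu_\lambda}(f_n)\ge\frac12\int f_n^2d\mu_\lambda$ for large $n$, and $C_P=+\infty$.
\end{proof}

\subsection{Disjointness is not enough.}
\begin{proposition}
Fix $\lambda>0$. There are families of balls with pairwise disjoint closures and $C_P=+\infty$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d=2$ and all radii are equal to $1$;
\item[(ii)] $d\geq2$ is arbitrary and all radii are at most $1$.
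\end{enumerate}
\end{proposition}

\begin{proof}
(i) Around each point $10ne_1$, place three unit discs at mutual distance $\eta_n$. Let $f_n$ be $1$ in the curvilinear triangle they enclose and $0$ outside, with a linear interpolation over a length $\sqrt{\eta_n}$ in each of the three necks. There the necks have width $O(\eta_n)$, so $\int_D|\nabla f_n|^2dx=O(\sqrt{\eta_n})$. For fixed $n$, the quantity $\inf_c\int_D(f_n-c)^2d\gamma_\lambda$ stays bounded below as $\eta_n\to0$. It suffices to take each $\eta_n$ small enough.

(ii) By Vitali's theorem, each shell $\{2n<|x|<2n+1\}$, $n\geq1$, can be filled by finitely many disjoint closed balls, up to a volume as small as we wish. Let $f_n=\min((|x|-2n)_+,1)$. Its energy on $D$ is at most this volume. The other shells contain no obstacle, so $\inf_c\int_D(f_n-c)^2d\gamma_\lambda$ is bounded below independently of the fillings.
\end{proof}

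\subsection{No logarithmic Sobolev inequality.}
\begin{proposition}
Consider infinitely many balls of the same radius $r$ satisfying $\bH(1,\delta)$. Then there is no finite $C$ such that $\operatorname{Ent}_{\mu_\lambda}(f^2)\le C\int|\nabla f|^2d\mu_\lambda$ for all smooth compactly supported $f$.
\end{proposition}

\begin{proof}
Take an obstacle whose center is at a large distance $a$ from the origin. After a rotation, this center is $ae_1$. Let $z=(a+r)e_1$ and $\eta=a^{-1/2}$. Let $0\le f\le1$ be equal to $1$ on $B(z,\eta/2)$ and supported in $B(z,\eta)$, with $|\nabla f|\le4/\eta$. For large $a$, the ball $B(z,\eta)$ meets no other obstacle.

If $x=z+\xi\in D$ and $|\xi|\le\eta$, then $\xi^1\ge-\eta^2/(2r)$ and $|x|^2\ge|z|^2+2|z|\xi^1$. Integrating, we get
\[
\gamma_\lambda(D\cap B(z,\eta))\le C\,\eta^{d-1}a^{-1}e^{-\lambda|z|^2}.
\]
The cylinder $\{0<\xi^1<1/a,\ |\bar\xi|<\eta/4\}$ lies in $D\cap\{f=1\}$, and its measure is of the same order. Hence $\int|\nabla f|^2d\mu_\lambda\le Ca\int f^2d\mu_\lambda$. On the other hand, by Jensen's inequality,
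\[
\operatorname{Ent}_{\mu_\lambda}(f^2)\ge\log\frac1{\mu_\lambda(B(z,\eta))}\int f^2d\mu_\lambda\ge(\lambda a^2-C)\int f^2d\mu_\lambda .
\]
It remains to let $a\to\infty$.
\end{proof}

\begin{remark}
Theorem \ref{main} gives the exact order of $C_P$ when $\dist(0,D)\le\sqrt{d/\lambda}$. When the origin lies deeper inside the obstacles, the upper bound is attained in the worst case, but we do not claim that it is attained for each configuration. We have not tried to optimize the dependence on $k$ and $\delta$. In particular, we do not know whether $C(k,\delta)$ can be chosen independently of $k$ in the range $k\le d/2$.
\end{remark}

\end{document}
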